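# Reflexive spaces and smooth maps model classical differential linear logic, with fixed points and polymorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a model of classical differential linear logic, promotion included, in which every formula is a complete Montel space. Negation is the strong dual, the non-linear morphisms are all smooth maps, and $!E$ is the space of distributions $C^\infty(E)'$. This solves a problem raised by Kerjean. Every smooth endofunctor of the model has an initial algebra and a final coalgebra. We also interpret impredicative second-order quantifiers. In particular, System F has a model in which types are Montel spaces and $A\to B$ is the space of all smooth maps. Finally, we show that a smooth model of this kind cannot consist of nuclear spaces.

## 1. Introduction

Differential linear logic (DiLL) has an intended meaning in analysis. Negation is the dual space, a non-linear proof is a smooth map, and $!E$ is a space of distributions. Since negation is involutive, the spaces should be reflexive.

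Kerjean [K1] obtained an involutive negation from weak topologies, at the cost of completeness and smoothness. She asked for a model whose spaces are reflexive in the usual sense, that is, for the strong dual $E'_\beta$. She also proposed to look for one among nuclear spaces. The difficulty is that reflexivity is not preserved by tensor products or function spaces, and the logic iterates these constructions without limit.

### Previous results

- Ehrhard's Köthe and finiteness spaces [E1, E2] model classical DiLL. Their non-linear maps are power series.
- Blute, Ehrhard and Tasson [BET] showed that the convenient spaces of Frölicher and Kriegl [FK, KM] give a smooth model. It has no involutive negation.
- Dabrowski and Kerjean [DK] built smooth classical models. They replace the strong dual by completed duals of Arens or Mackey type, and correct the connectives by double dualization. Their spaces need not be reflexive in the usual sense.
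- The known smooth models with reflexive spaces do not interpret promotion. In [K2], and still in the 2026 paper [BKM, §2.1], the exponentials apply only to finite-dimensional spaces. Kerjean and Lemay [KL] define a higher-order exponential, but it is functorial only on isomorphisms.
- Least and greatest fixed points of formulas have models in relations and totality spaces [EJ]. Second-order quantifiers have domain-theoretic models [G] but no set-theoretic one [R]. Ehrhard [E3] assigns finiteness spaces of syntactic terms to System F types. I know of no smooth classical model of either extension.

### New results

Smoothness and the topologies of function spaces are those of [KM, BET], recalled in §2.

**Theorem A.** *There is a category $\mathbf A$ of locally convex spaces, with all continuous linear maps as morphisms, with the following properties.*

1. *Every object is a complete bornological Montel space, and hence reflexive.*
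2. *$\mathbf A$ contains $\mathbb R^d$, $\mathcal D(\mathbb R^d)$, $\mathcal S(\mathbb R^d)$, $C^\infty(\mathbb R^d)$ and every nuclear Fréchet space with a basis.*
3. *$\mathbf A$ is closed under strong duals, countable products and direct sums, $L(E,F)$, the completed tensor product $E\otimes F$, and $C^\infty(E,F)$.*
4. *$\mathbf A$ is a model of classical DiLL with promotion, in which*
$$E^\perp=E'_\beta,\qquad !E=C^\infty(E)'_\beta,\qquad L(!E,F)\cong C^\infty(E,F).$$

Call a functor *smooth* if its action on spaces of morphisms is a smooth map.

**Theorem B.** *Let $F:\mathbf A^n\times\mathbf A\to\mathbf A$ be a smooth functor. Then each $F(Z,-)$ has an initial algebra $\mu F(Z)$ and a final coalgebra $\nu F(Z)$, and the functors $\mu F$ and $\nu F$ are smooth. Hence $\mathbf A$ interprets arbitrarily nested least and greatest fixed points of formulas.*

**Theorem C.** *Second-order classical DiLL has a model in which closed formulas denote objects of $\mathbf A$, the morphisms between them are all continuous linear maps, and the propositional connectives are those of Theorem A. In particular, System F has a $\beta\eta$-model in which closed types are complete Montel spaces and*
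$$[\![A\to B]\!]=C^\infty([\![A]\!],[\![B]\!]).$$

**Theorem D.** *Let $E=\mathcal E'(\mathbb R)=\,!\mathbb R$. The vector space $C^\infty(E)$ has no barrelled nuclear topology such that (a) point evaluations are continuous, and (b) $t\mapsto f(t,\cdot)$ is continuous for every smooth $f:\mathbb R\times E\to\mathbb R$.*

Conditions (a) and (b) express application and currying, and reflexive spaces are barrelled. So no model that contains $\mathcal E'(\mathbb R)$ and has all smooth maps as its non-linear maps consists of nuclear reflexive spaces. For the usual topology, non-nuclearity goes back to Meise [Me]. Theorem D also rules out a change of topology.

### Method

We replace reflexivity by a stronger property: the identity lies in the Mackey closure of the finite-rank operators. Smooth maps preserve Mackey convergence. The property therefore passes through smooth functors, including the non-additive functor $!$, once it has been checked on $\mathbb R^d$. Theorems B and C use the same principle for a much stronger notion of convergence.

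Related approximation properties appear in [Sc], [KM, §28] and [My]. The stronger convergence is the "very strong convergence" of infinite-dimensional holomorphy [Di]. Section 4 starts from the embedding–projection chain of [SP]. The tokens of §5 follow the idea of [G], and the spaces attached to them are cross-effects in the sense of Eilenberg and Mac Lane.

## 2. Preliminaries

All spaces are real, Hausdorff and locally convex. A set is bounded if and only if every continuous linear functional is bounded on it.

A sequence $x_n$ *Mackey converges* to $x$ if $\lambda_n(x_n-x)$ is bounded for some $\lambda_n\to+\infty$. A set is *Mackey closed* if it contains all Mackey limits of its sequences.

A *convenient space* is a bornological space in which Mackey–Cauchy sequences converge. Such a space is barrelled and is determined by its bounded sets. We often define a space by giving its bounded sets, and its topology is then the associated bornological one. A linear map between convenient spaces is continuous if and only if it is bounded. We call such maps *operators*, and write $\mathbf{Con}$ for their category. A map is *smooth* if it sends smooth curves to smooth curves.

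We use the following published facts.

**(F1)** [FK], [KM, 2.15 and §5]. $\mathbf{Con}$ has direct sums and all limits. Limits are computed as vector spaces, and a set is bounded in a limit exactly when it is bounded in each factor. The space $\ell^\infty(E)$ of bounded sequences in a convenient space is convenient.

$\mathbf{Con}$ is symmetric monoidal closed. Its unit is $\mathbb R$, and $\otimes$ is the Mackey completion of the bornological tensor product. The internal hom is the space $L(E,F)$ of operators. A set of operators is bounded when it is uniformly bounded on bounded sets, and *this is equivalent to pointwise boundedness*. We put $E'=L(E,\mathbb R)$.

**(F2)** [KM, §§2, 3 and 5]. Convenient spaces and smooth maps form a cartesian closed category, with function spaces $C^\infty(E,F)$. A subset of $C^\infty(E)=C^\infty(E,\mathbb R)$ is bounded exactly when its pullback along every smooth curve is bounded in $C^\infty(\mathbb R)$. The space $C^\infty(\mathbb R^d)$ is the usual Fréchet space.

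Bounded multilinear maps are smooth. If $f$ is smooth, then $df:E\to L(E,F)$ is smooth, and $f$ sends Mackey convergent sequences to convergent sequences. Compactly supported smooth maps $\mathbb R^d\to E$ have integrals in $E$.

**(F3)** [KM, 23.6], [BET]. For each $E$ there is a convenient space $!E$ and a smooth map $\delta:E\to\,!E$ inducing isomorphisms $L(!E,F)\cong C^\infty(E,F)$. With this comonad, $\mathbf{Con}$ is a Seely category with biproducts and a codereliction. The codereliction is differentiation at $0$.

A *model of classical DiLL* is a category with the structure in (F3) which is moreover $*$-autonomous; see [E4]. Here the dualizing object will be $\mathbb R$.

**Lemma 1.** *Let $f:E\to F$ be smooth and $\lambda_n\to+\infty$. If $\lambda_n(x_n-x)$ is bounded, then so is $\lambda_n(f(x_n)-f(x))$. In particular, preimages of Mackey closed sets under smooth maps are Mackey closed.*

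*Proof.* By composing with a functional we may assume $F=\mathbb R$. The mean value theorem gives $f(x_n)-f(x)=df(y_n)(x_n-x)$, with $y_n$ on the segment from $x$ to $x_n$. The sequence $y_n$ Mackey converges to $x$, so $df(y_n)$ is bounded in $E'$ by (F2). It is therefore uniformly bounded on the bounded sequence $\lambda_n(x_n-x)$. ∎

A countable family $(x_a)$ is *negligible* if $(c_ax_a)$ is bounded for every choice of scalars $c_a$. Equivalently, each functional vanishes on all but finitely many $x_a$. We write $x_n\Rightarrow x$ if $(x_n-x)$ is negligible.

Every scalar sequence is dominated by one tending to $+\infty$. So by Lemma 1, **smooth maps preserve $\Rightarrow$**.

A negligible family is summable by Mackey completeness. Testing with functionals shows that the sum is independent of the enumeration, and that the partial sums converge to it in the sense of $\Rightarrow$.

## 3. The reflexive model

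Let $\mathcal K(E)$ be the smallest Mackey closed subset of $L(E,E)$ containing the finite-rank operators. It may contain more than the limits of sequences of such operators.

**Definition.** A convenient space $E$ is *approximable* if $1_E\in\mathcal K(E)$. The category $\mathbf A$ is the full subcategory of $\mathbf{Con}$ on the approximable spaces.

**Lemma 2.**

1. *An operator $E\to E$ that factors through an approximable space lies in $\mathcal K(E)$.*
2. *If $1_E$ is a Mackey limit of such operators, then $E\in\mathbf A$.*
3. *$\mathbf A$ is closed under retracts, countable products and countable direct sums.*

*Proof.* (1) Take $u:E\to G$ and $v:G\to E$ with $G\in\mathbf A$. The set of $T\in L(G,G)$ with $vTu\in\mathcal K(E)$ is Mackey closed and contains the finite-rank operators. So it contains $1_G$.

(2) This follows from (1), as does the claim about retracts.

(3) Let $E,F\in\mathbf A$. For $S$ of finite rank, the set of $T$ with $T\times S\in\mathcal K(E\times F)$ is Mackey closed and contains the finite-rank operators. Hence $1_E\times S\in\mathcal K(E\times F)$. The same argument in the variable $S$ shows that $E\times F\in\mathbf A$.

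In a countable product or direct sum, let $P_n$ project onto the first $n$ factors. Then $n(1-P_n)$ is pointwise bounded, and (2) applies. ∎

**Lemma 3 (transfer).** *Let $\Phi$ be a smooth covariant or contravariant functor on $\mathbf{Con}$. If $\Phi(\mathbb R^d)\in\mathbf A$ for all $d\ge0$, then $\Phi(E)\in\mathbf A$ for all $E\in\mathbf A$.*

*Proof.* By Lemma 1, the set
$$\{T\in L(E,E):\Phi(T)\in\mathcal K(\Phi E)\}$$
is Mackey closed. If $T$ has finite rank, then $\Phi(T)$ factors through some $\Phi(\mathbb R^d)$, so $T$ belongs to this set by Lemma 2. Hence $1_E$ belongs to it, and $\Phi(1_E)=1_{\Phi E}$. ∎

**Lemma 4.** *The spaces $C^\infty(\mathbb R^d)$, $\mathcal D(\mathbb R^d)$, $\mathcal S(\mathbb R^d)$ and $!\mathbb R^d$ are approximable. So is every nuclear Fréchet space with a basis.*

*Proof.* The case $d=0$ is trivial. Choose $\varphi\in C_c^\infty((-1,1)^d)$ whose translates $\varphi_j$, for $j\in\mathbb Z^d$, satisfy $\sum_j\varphi_j^2=1$. For compactly supported $g$, let $D_ng$ be the Fourier sum, over frequencies $|m|_\infty\le n$, of the $2\mathbb Z^d$-periodization of $g$. Define the finite-rank operator
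$$P_nf=\sum_{|j|\le n}\varphi_j\,D_n(\varphi_jf).$$
Then
$$f-P_nf=\sum_{|j|>n}\varphi_j^2f+\sum_{|j|\le n}\varphi_j\bigl(\varphi_jf-D_n(\varphi_jf)\bigr).$$
By the decay of Fourier coefficients, the $j$-th term of the last sum has $C^k$-norm at most $C_kn^{-1}\|\varphi_jf\|_{C^{k+d+1}}$. That term is supported in $\operatorname{supp}\varphi_j$. So for $f$ in any of $C^\infty$, $\mathcal D$ or $\mathcal S$, the sequence $n(f-P_nf)$ is bounded in the same space. By (F1), $P_n$ Mackey converges to the identity.

Write $P_nf$ as a finite sum $\sum_k(\int f\psi_k)\chi_k$ with $\psi_k,\chi_k\in C_c^\infty$. Using $(!\mathbb R^d)'=C^\infty(\mathbb R^d)$, define a finite-rank operator on $!\mathbb R^d$ by
$$Q_nu=\sum_k\langle\chi_k,u\rangle\int\psi_k(x)\,\delta(x)\,dx.$$
Then $n\langle f,u-Q_nu\rangle=n\langle f-P_nf,u\rangle$ is bounded for all $f$ and $u$. Hence $n(1-Q_n)$ is bounded.

Finally, let $T_n$ be the basis projections of a nuclear Fréchet space. They are equicontinuous and converge pointwise to the identity. Given a continuous seminorm $p$, choose a continuous seminorm $q$ with $p(x-T_nx)\le q(x)$ for all $n$ and $x$. Choose a zero-neighbourhood $U$ that is precompact for $q$. Then $\varepsilon_{n,p}=\sup_{x\in U}p(x-T_nx)$ tends to $0$. Only countably many $p$ are needed, so some $\lambda_n\to\infty$ makes each sequence $(\lambda_n\varepsilon_{n,p})_n$ bounded. ∎

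**Proposition 5.** *Let $E\in\mathbf A$. Then the evaluation map $\iota:E\to E''$ is an isomorphism, the topology of $E'$ is the strong topology, and $E$ is a complete Montel space.*

*Proof.* A set $B\subseteq E$ is bounded if and only if $\iota B$ is bounded, since both conditions say that every functional is bounded on $B$. So if $\iota x_n$ Mackey converges, then $x_n$ is Mackey–Cauchy and converges in $E$. Thus $\iota E$ is Mackey closed.

Fix $\xi\in E''$. The operator $L(E,E)\to E''$ given by $T\mapsto T''\xi$ sends a rank-one operator $\ell(\cdot)x$ to $\xi(\ell)\,\iota x$. It therefore sends all of $\mathcal K(E)$ into $\iota E$. Taking $T=1_E$ gives $\xi\in\iota E$. So $\iota$ is a bijection that preserves and reflects bounded sets, and hence an isomorphism.

The space $E'$ is barrelled, so it carries the topology of uniform convergence on the pointwise bounded subsets of its dual. These are exactly the images of the bounded subsets of $E$. Hence $E'=E'_\beta$. For the same reason $E=(E')'_\beta$. So $E$ is complete, being the strong dual of a bornological space.

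The operators that send bounded sets to precompact sets form a Mackey closed set. Indeed, if $\lambda_n(T-T_n)$ and $B$ are bounded, then $T(B)\subseteq T_n(B)+\lambda_n^{-1}C$ for a single bounded set $C$. This set of operators contains the finite-rank ones, and so contains $1_E$. Since $E$ is complete and barrelled, it is Montel. ∎

**Proof of Theorem A.** Parts (1) and (2) follow from Proposition 5 and Lemma 4.

For $F\in\mathbf A$, the functors $L(-,F)$ and $-\otimes F$ act on morphisms by bounded linear maps, and send $\mathbb R^d$ to $F^d$. By Lemmas 2 and 3 they preserve $\mathbf A$.

The functor $!$ is smooth. Indeed, $(T,x)\mapsto\delta(Tx)$ is smooth, and currying it gives
$$L(E,F)\to C^\infty(E,!F)\cong L(!E,!F),\qquad T\mapsto\,!T.$$
By Lemmas 3 and 4, $!$ preserves $\mathbf A$. Hence $C^\infty(E,F)\cong L(!E,F)$ lies in $\mathbf A$ whenever $E$ and $F$ do. Together with Lemma 2 and Proposition 5, this proves (3).

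As a full subcategory closed under all these operations, $\mathbf A$ inherits the structure in (F3). By Proposition 5 it is $*$-autonomous, with the strong dual as negation. Finally, $!E\cong(!E)''=C^\infty(E)'_\beta$. ∎

The Seely isomorphism now becomes a kernel theorem for all $E,F\in\mathbf A$, and so at every higher type:
$$C^\infty(E\times F)'_\beta\cong C^\infty(E)'_\beta\otimes C^\infty(F)'_\beta .$$

## 4. Least and greatest fixed points

**Proof of Theorem B.** First let $F:\mathbf A\to\mathbf A$ be smooth, with no parameters.

*Step 1: the chain.* Put $X_0=0$ and $X_{k+1}=FX_k$. Define $e_k:X_k\to X_{k+1}$ and $p_k:X_{k+1}\to X_k$ by
$$e_0=0,\qquad p_0=0,\qquad e_{k+1}=Fe_k,\qquad p_{k+1}=Fp_k.$$
Then $p_ke_k=1$. Let $\Lambda=\varprojlim(X_k,p_k)$, with projections $r_k$. Let $i_k:X_k\to\Lambda$ send $x$ to
$$(\dots,p_{k-1}x,\ x,\ e_kx,\ e_{k+1}e_kx,\dots).$$

For an algebra $a:FV\to V$, define $h^a_k:X_k\to V$ by $h^a_0=0$ and $h^a_{k+1}=a\circ Fh^a_k$. Induction gives $h^a_{k+1}e_k=h^a_k$. Put
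$$d^a_k=h^a_{k+1}r_{k+1}-h^a_kr_k:\Lambda\to V.$$

*Step 2: the carrier.* Let $M$ consist of those $x\in\Lambda$ for which $(d^a_kx)_k$ is negligible for every algebra $a$. Declare $B\subseteq M$ bounded if it is bounded in $\Lambda$ and $\bigcup_kc_kd^a_k(B)$ is bounded for every $a$ and every scalar sequence $c$.

For a single pair $(a,c)$, the corresponding condition defines the pullback of $\ell^\infty(V)\to V^{\mathbb N}$ along $x\mapsto(c_kd^a_kx)_k$. Each such pullback is a subspace of $\Lambda$ with a family of bounded sets, so there is only a set of distinct ones. The space $M$ is their intersection. This is a limit, so $M$ is convenient.

We have $d^a_mi_k=0$ for $m\ge k$. Hence $i_k$ is an operator $X_k\to M$.

Fix $x\in M$ and put $y_k=x-i_kr_kx$. Then $r_my_k=0$ for $m\le k$. Also $d^a_my_k$ equals $0$ for $m<k$ and $d^a_mx$ for $m\ge k$. So for any scalars $b_k$, the sequence $b_ky_k$ is bounded in $\Lambda$, and the vectors $c_md^a_m(b_ky_k)$ lie in the balanced hull of the bounded set
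$$\Bigl\{c_m\max_{k\le m}|b_k|\;d^a_mx:\ m\in\mathbb N\Bigr\}.$$
Thus $i_kr_k\Rightarrow1_M$ by (F1), and $M\in\mathbf A$ by Lemma 2.

By construction, $(d^a_k)_k$ is negligible in $L(M,V)$. Let $h^a:M\to V$ be its sum. Then $h^a_kr_k\Rightarrow h^a$.

*Step 3: the algebra structure.* Define $s:FM\to\Lambda$ by $r_0s=0$ and $r_{k+1}s=Fr_k$. These components are compatible with the $p_k$. Since $F$ is smooth,
$$h^a_{k+1}r_{k+1}s=a\circ F(h^a_kr_k)\ \Rightarrow\ a\circ Fh^a.$$
Taking consecutive differences shows that $(d^a_ks)_k$ is negligible in $L(FM,V)$ for every $a$. This says that $s$ is an operator $FM\to M$. The same limit gives $h^as=a\circ Fh^a$, so $h^a$ is a morphism of algebras.

*Step 4: uniqueness.* We have $s\circ Fi_k=i_{k+1}$, because
$$r_{m+1}\,s\,Fi_k=F(r_mi_k)=r_{m+1}i_{k+1}.$$
Suppose $gs=a\circ Fg$. Then $gi_{k+1}=a\circ F(gi_k)$, so $gi_k=h^a_k$ by induction. Hence $g=\lim_k gi_kr_k=h^a$. Thus $(M,s)$ is initial.

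*Step 5: parameters.* For $f:Z\to Z^*$, put $V=\mu F(Z^*)$, with structure map $s^*$. As usual, $\mu F(f)$ is the unique morphism from $\mu F(Z)$ to the $F(Z,-)$-algebra $s^*\circ F(f,1_V)$. This makes $\mu F$ a functor.

Let $f_t$ be a smooth curve of such morphisms, and put $a_t=s^*\circ F(f_t,1_V)$. The space $C=C^\infty(\mathbb R,V)$ lies in $\mathbf A$, and the evaluations $\mathrm{ev}_t:C\to V$ form a smooth curve. So $t\mapsto a_t\circ F(1,\mathrm{ev}_t)$ is a smooth curve in $L(F(Z,C),V)$.

By (F1) and (F3), this curve transposes to an operator $b:F(Z,C)\to C$ satisfying $\mathrm{ev}_t\,b=a_t\circ F(1,\mathrm{ev}_t)$. Each $\mathrm{ev}_t$ is therefore a morphism of algebras. By uniqueness, $\mu F(f_t)=\mathrm{ev}_t\circ h^b$, which is smooth in $t$.

*Step 6: coalgebras.* The functor $F^\perp(Z,X)=F(Z',X')'$ is smooth, and duality is an equivalence $\mathbf A^{\mathrm{op}}\simeq\mathbf A$. So $\nu F(Z)=(\mu F^\perp(Z'))'$ is a final coalgebra, and $\nu F$ is smooth. ∎

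Smooth functors include constants, projections and the connectives. They are closed under composition, De Morgan duality, $\mu$ and $\nu$. Each also has the strength that [EJ] uses to interpret coinduction in a context:
$$!Z\otimes F(X)\to F(!Z\otimes X),\qquad\delta(z)\otimes y\mapsto F(\delta(z)\otimes-)\,y.$$
This operator exists by (F3), and the axioms of a strength are checked on the elements $\delta(z)$.

Least and greatest fixed points differ. For $FX=\mathbb R\oplus X$ they are $\mathbb R^{(\mathbb N)}$ and $\mathbb R^{\mathbb N}$. Theorem B also gives a non-zero Montel space with
$$X\cong C^\infty(C^\infty(X)).$$
The impossibility of the corresponding isomorphism of sets is the basis of Reynolds' theorem [R].

## 5. Second-order quantifiers

### 5.1 What must be constructed

We use Seely's notion of model [Se]. It consists of:

- a set $U$, and sets $\mathcal T_n$ of functions $U^n\to U$ that contain the projections and are closed under composition;
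- models $\mathbf L_n$ of classical DiLL with object sets $\mathcal T_n$;
- substitution functors between them, which act on objects by composition, compose strictly, and preserve all the structure;
- right adjoints $\forall:\mathbf L_{n+1}\to\mathbf L_n$ to the functors that add an unused variable, such that $\forall$ and the adjunction bijections commute with substitution.

The existential quantifier is the De Morgan dual of $\forall$.

Fix a countable set $\Sigma$ of smooth functors on $\mathbf A$, of any finite arities and variances, containing $0,\mathbb R,\oplus,\otimes,L$ and $!$. Further base types may be included as functors of arity zero. All our types will be assembled from one countable family of spaces $Y_i$. Quantification will only reuse these spaces, which is what makes impredicativity possible.

### 5.2 Rigid maps

Let $J$ be countable, and give its power set $2^J$ the product topology. Call $t:2^J\to E$ *rigid* if $\ell\circ t$ is locally constant for every $\ell\in E'$. Equivalently, $z_k\to z$ implies $t(z_k)\Rightarrow t(z)$. Rigid maps are therefore closed under pairing, continuous reparametrization, and composition with smooth maps.

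In this section $A$ and $B$ denote finite sets.

**Lemma 6.** *A map $t:2^J\to E$ is rigid if and only if $t(z)=\sum_{A\subseteq z}\hat t(A)$ for a negligible family $(\hat t(A))_A$. In that case*
$$\hat t(A)=\sum_{B\subseteq A}(-1)^{|A\setminus B|}\,t(B).$$
*If moreover $t$ takes values in some $L(V,V)$ and $t(z)t(w)=t(z\cap w)$, then the $\hat t(A)$ are mutually orthogonal projections.*

*Proof.* Let $t$ be rigid, and define $\hat t$ by the displayed formula. By compactness, each $\ell\circ t$ depends only on a finite set $J_0$ of coordinates. So $\ell(\hat t(A))=0$ unless $A\subseteq J_0$, and finite Möbius inversion gives the expansion of $\ell\circ t$.

Conversely, applying $\ell$ to such an expansion gives a function of finitely many coordinates. Möbius inversion recovers the coefficients.

In the multiplicative case, $t(z)\hat t(A)$ equals $\hat t(A)$ if $A\subseteq z$. Otherwise it is $0$, since its terms cancel in pairs. Hence
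$$\hat t(A^*)\,\hat t(A)=\sum_{A\subseteq B\subseteq A^*}(-1)^{|A^*\setminus B|}\,\hat t(A).$$
This equals $\hat t(A)$ if $A^*=A$, and $0$ otherwise. ∎

### 5.3 Graded spaces

Notation applies componentwise to tuples. A tuple of subsets of a set is also regarded as one subset of a disjoint union of copies of that set.

The countable set $I$ of *tokens* is generated by two rules:

- $(\Phi;A)$ is a token if $\Phi\in\Sigma$ has arity $k$ and $A$ is a $k$-tuple of finite sets of tokens;
- $(\forall;A,i)$ is a token if $A$ is a finite set of tokens and $i$ is a token.

We define spaces $Y_i\in\mathbf A$ recursively. Write $Y_A=\bigoplus_{i\in A}Y_i$, with coordinate projections $P_B$ for $B\subseteq A$. Put $Y_{(\forall;A,i)}=Y_i$. Let $Y_{(\Phi;A)}$ be the range of
$$\rho_A=\sum_{B\subseteq A}(-1)^{|A\setminus B|}\,\Phi(P_B)$$
in $\Phi(Y_A)$. By Lemma 6, $\rho_A$ is a projection, so its range lies in $\mathbf A$.

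For $z\subseteq I$, put $S_z=\bigoplus_{i\in z}Y_i$. A *graded space with index set $z$* is a convenient space $X$ with bounded inclusions
$$S_z\subseteq X\subseteq\prod_{i\in z}Y_i$$
whose coordinate projections $\pi_i$ form a negligible family in $L(X,X)$. The space $S_z$ is an example.

Comparing coordinates gives $\sum_i\pi_i=1_X$. So $X\in\mathbf A$ by Lemma 2. For $w\subseteq z$, the projection $P_w=\sum_{i\in w}\pi_i$ depends rigidly on $w$. Its range $X_w$ is graded, with index set $w$.

An operator $f$ between graded spaces is determined by its *matrix* $(f_{ji}:Y_i\to Y_j)$. Composition is given by the pointwise convergent sums $(gf)_{ki}=\sum_jg_{kj}f_{ji}$.

Call an operator *canonical* if $f_{ii}=1$ for every $i$ lying in both index sets, and all other entries vanish. We write $\kappa$ for any canonical operator. Examples are the inclusions $S_z\to X$ and $X_w\to X$, and the projection $X\to X_w$.

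**Lemma 7.** *Let $\Phi\in\Sigma$, and let $X$ be a tuple of graded spaces with index sets $z$.*

1. *$\Phi(X)$ is identified with a graded space with index set $|\Phi|(z)=\{(\Phi;A):A\subseteq z\}$.*
2. *The matrix of $\Phi(f)$ depends only on the matrices of $f$.*
3. *$\Phi$ sends canonical operators to canonical operators.*

*Proof.* The map $w\mapsto\Phi(P_w)$, for $w\subseteq z$, is rigid and multiplicative. By Lemma 6, its coefficients $\pi_A$ form a negligible family of orthogonal projections with sum $1$.

The tuple $Y_A$ is a retract of $X$ by canonical operators. So $\Phi(Y_A)$ is a retract of $\Phi(X)$, whatever the variance, and $\pi_A=\Phi(\kappa)\rho_A\Phi(\kappa)$. This identifies the range of $\pi_A$ with $Y_{(\Phi;A)}$. The injection $x\mapsto(\pi_Ax)_A$ now gives (1).

The entry of $\Phi(f)$ from $(\Phi;A)$ to $(\Phi;A^*)$ is $\rho_{A^*}\Phi(f^0)\rho_A$. Here $f^0$ is the tuple of finite blocks of the matrices of $f$ between $Y_A$ and $Y_{A^*}$. This proves (2).

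If $f$ is canonical, these blocks are the same as for the identity of $(S_I,\dots,S_I)$. So the entries of $\Phi(f)$ are those of an identity operator. This proves (3). ∎

Let $G$ be the set of all graded spaces with index set $I$. Put
$$U=G\times2^I,\qquad[X,z]=X_z.$$
Any graded space with index set $z$ can be *padded* to an element of $G$ by adding the summand $S_{I\setminus z}$.

Let $\Phi\in\Sigma$ act on tuples in $U$ by sending $(X,z)$ to the pair formed by the padded $\Phi(X)$ and the set $|\Phi|(z)$. By Lemma 7(3), $\Phi(X_z)$ is the canonical retract of $\Phi(X)$ with index set $|\Phi|(z)$. Therefore
$$[\Phi(u)]=\Phi([u]).\tag{1}$$

### 5.4 The categories $\mathbf L_n$

A *type* $T\in\mathcal T_n$ is a function of the form
$$T(X,z)=\bigl(T(X),\,|T|(z)\bigr),$$
where $X\mapsto T(X)$ is an arbitrary function $G^n\to G$, and $|T|:(2^I)^n\to2^I$ is continuous and monotone. Types contain the projections and the members of $\Sigma$, and are closed under composition.

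A *morphism* $f:T\to T^*$ is a family of operators $f_{X,z}:[T(X,z)]\to[T^*(X,z)]$ satisfying two conditions.

- **(U)** The matrix of $f_{X,z}$ does not depend on $X$.
- **(R)** For each $X$, the map $z\mapsto\kappa f_{X,z}\kappa\in L(T(X),T^*(X))$ is rigid.

By monotonicity, $[T(X,z)]$ is a canonical retract of $[T(X,I)]$, which is a canonical retract of $T(X)$. So (R) may equally be tested in $L([T(X,I)],[T^*(X,I)])$.

For $n=0$ both conditions are vacuous. Thus $\mathbf L_0(u,v)=L([u],[v])$.

**Lemma 8.** *With the structure of $\mathbf A$ applied pointwise through (1), each $\mathbf L_n$ is a model of classical DiLL. Substitution preserves this structure strictly.*

*Proof.* All equations hold pointwise, and pointwise definitions commute with substitution. So we only need to check (U) and (R) for the families involved.

*Identities, composition and substitution.* Identities satisfy (U), and satisfy (R) because $|T|$ is continuous. Composites satisfy (U) by the matrix product formula, and (R) because composition is smooth. Linear combinations preserve both conditions. So does substitution, since it acts on $X$ and $z$ separately and is continuous in $z$.

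*Functors.* For $\Phi\in\Sigma$, the family $\Phi(f)$ satisfies (U) by Lemma 7(2). It satisfies (R) because $\Phi$ is smooth and, by Lemma 7(3),
$$\kappa\,\Phi(f_{X,z})\,\kappa=\Phi(\kappa f_{X,z}\kappa).$$

*Structure maps.* These are the monoidal, Seely and double-dual isomorphisms and their inverses, the unit and counit of the closed structure, the biproduct maps, dereliction, digging and codereliction.

Each is a dinatural family $\theta_E:\Phi(E,E)\to\Psi(E,E)$. Here $E$ is a tuple, and $\Phi,\Psi$ are composites of members of $\Sigma$, contravariant in the first argument and covariant in the second. Dinaturality means that for every $f:E\to E^*$,
$$\Psi(1,f)\,\theta_E\,\Phi(f,1)=\Psi(f,1)\,\theta_{E^*}\,\Phi(1,f).\tag{2}$$

First take for $f$ the inclusion $S_z\to X_z$. The four outer operators in (2) are then canonical, each between two spaces with the same index set. So $\theta_{X_z}$ and $\theta_{S_z}$ have the same matrix. This is (U).

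Next take for $f$ the inclusion $e:X_z\to X$, with retraction $p$. Composing (2) with $\Psi(1,p)$ on the left and $\Phi(p,1)$ on the right gives
$$\theta_{X_z}=\Psi(e,p)\,\theta_X\,\Phi(p,e).$$
Hence $\kappa\theta_{X_z}\kappa=\Psi(P_z,P_z)\,\theta_X\,\Phi(P_z,P_z)$, which is rigid in $z$. This is (R). The instances of $\theta$ at other types are obtained by substitution. ∎

### 5.5 The quantifier

We use an elementary fact:

**(∗)** Every scalar array $(c_{jk})$ indexed by two countable sets satisfies $|c_{jk}|\le a_jb_k$ for some scalars $a_j,b_k$.

To see this, enumerate both sets and take $a_m=b_m=1+\max_{j,k\le m}|c_{jk}|$.

For a convenient space $E$, let $N(E)$ be the space of negligible families $(x_A)$ indexed by the finite subsets of $I$. Declare a set bounded if its image under every map $(x_A)\mapsto(c_Ax_A)\in\ell^\infty(E)$ is bounded. As in §4, $N(E)$ is an intersection of pullbacks, and so is convenient.

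Let $T\in\mathcal T_{n+1}$. For $W\in G^n$, put
$$M(W)=\bigcap_{X\in G}T(W,X),$$
where a set is bounded if it is bounded in every $T(W,X)$. By (F1) this space is convenient. Its coordinate projections are negligible, since this can be tested pointwise in each $T(W,X)$. So $M(W)\in G$.

The space $N(M(W))$ is graded by the tokens $(\forall;A,i)$. The coordinate of $(x_A)$ at this token is the $i$-th coordinate of $x_A$. The coordinate projections are negligible by (∗), because every set of the form $\{(b_i\pi_i)(a_Ax_A)\}_{A,i}$ is bounded in $M(W)$.

Define $(\forall T)(W)$ to be $N(M(W))$, padded, and put
$$|\forall T|(w)=\{(\forall;A,i):\ i\in|T|(w,A)\}.$$
This is continuous and monotone in $w$, so $\forall T\in\mathcal T_n$.

**Lemma 9.** *For $H\in\mathcal T_n$ there is a bijection $\mathbf L_{n+1}(H,T)\cong\mathbf L_n(H,\forall T)$. It is natural in $H$ and commutes with substitution.*

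*Proof.* Let $f\in\mathbf L_{n+1}(H,T)$. By (U), the operators $\kappa f_{W,X,w,z}\kappa:H(W)\to T(W,X)$ for different $X$ agree as maps into $\prod_iY_i$. They therefore define a single operator $f_W(w,z):H(W)\to M(W)$.

Boundedness in $M(W)$ is tested in each $T(W,X)$, and hence so is rigidity. Thus $f$ is the same thing as a family of rigid maps
$$f_W:(2^I)^n\times2^I\to L(H(W),M(W))$$
such that:

- (i) the matrix of $f_W(w,z)$ is independent of $W$;
- (ii) its entry from $i$ to $j$ vanishes unless $i\in|H|(w)$ and $j\in|T|(w,z)$.

Similarly, an element of $\mathbf L_n(H,\forall T)$ is a family of rigid maps
$$g_W:(2^I)^n\to L(H(W),N(M(W)))$$
such that:

- (i′) the matrix of $g_W(w)$ is independent of $W$;
- (ii′) its entry from $i$ to $(\forall;A,j)$ vanishes unless $i\in|H|(w)$ and $j\in|T|(w,A)$.

By Lemma 6, rigid maps $f_W$ correspond to negligible families $(m_{B,A})$ in $L(H(W),M(W))$. Rigid maps $g_W$ correspond to families $(m_{B,A})$ in the same space for which $(b_Ba_Am_{B,A})$ is bounded for all scalars $b_B,a_A$. By (∗), these are the same families.

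We obtain a bijection between the two kinds of rigid maps, given by
$$f_W(w,z)=\sum_{A\subseteq z}g_W(w)_A,\qquad g_W(w)_A=\sum_{A^*\subseteq A}(-1)^{|A\setminus A^*|}f_W(w,A^*).$$
These formulas hold entry by entry, so (i) is equivalent to (i′). Since $|T|$ is monotone, the first formula shows that (ii′) implies (ii), and the second shows the converse.

Both formulas commute with precomposition, which gives naturality in $H$. The formulas and the definition of $\forall T$ are pointwise in $W$ and $w$, so they commute with substitution. ∎

**Proof of Theorem C.** Lemmas 8 and 9 give the structure listed in §5.1. The description of closed formulas follows from (1) and the equality $\mathbf L_0(u,v)=L([u],[v])$.

For System F, pass to the Kleisli categories of $!$. They are cartesian closed, with function spaces $L(!E,F)=C^\infty(E,F)$. Lemma 9, applied to $!H$, shows that $\forall$ is still a right adjoint there. ∎

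## 6. Nuclearity is impossible

**Proof of Theorem D.** Suppose that $\tau$ is such a topology.

Every $\tau$-continuous seminorm $q$ is bounded on the bounded sets of (F2). Otherwise there is a bounded sequence $h_k$ with $q(h_k)\ge k2^k$. By the special curve lemma [KM, 2.8], some smooth curve $c$ in $C^\infty(E)$ has $c(1/k)=2^{-k}h_k$. By (b), $q\circ c$ is continuous, and so bounded on $[0,1]$. This is a contradiction.

Let $Q=\prod_{j\ge1}[0,1]$, with the product measure. Define
$$x:Q\to E,\qquad x(t)=\sum_j2^{-j}t_j\,\delta_{1/j}.$$
This is a continuous map $Q\to\ell^1$ followed by an operator $\ell^1\to E$. Smooth functions on $\ell^1$ are continuous by (F2). So $Jf=f\circ x$ is continuous on $Q$ for every $f\in C^\infty(E)$.

The seminorm $\sup_Q|Jf|$ is lower semicontinuous by (a), and hence $\tau$-continuous by barrelledness. By nuclearity, there is a $\tau$-continuous Hilbert seminorm $q$ with respect to which $J$ is a Hilbert–Schmidt map into $L^2(Q)$.

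Choose $\ell_j\in E'=C^\infty(\mathbb R)$ equal to $2^j$ at $1/j$ and to $0$ at the other points $1/i$. Then $\ell_j(x(t))=t_j$. For $m\in\mathbb N_{\ge1}^d$, put
$$f_m=\prod_{j\le d}\sqrt2\cos(\pi m_j\ell_j).$$
The functions $Jf_m$ are orthonormal. So $1\le q(f_m)\,\|J^*Jf_m\|$ and $\sum_m\|J^*Jf_m\|^2<\infty$. Consequently
$$\sum_{m\in\mathbb N_{\ge1}^d}q(f_m)^{-2}<\infty\quad\text{for every }d.$$

Fix $k\ge1$ and take $d=2k$. In this dimension $\sum_m|m|^{-2k}$ diverges, so $q(f_m)/|m|^k$ is unbounded.

Let $(B_k)$ be an increasing fundamental sequence of bounded sets of $E$. The derivatives of $f_m$ of order at most $k$, at any point and in directions from $B_k$, are bounded by $C_k|m|^k$ with $C_k$ independent of $m$. Choose $m$ with $q(f_m)\ge kC_k|m|^k$, and put $h_k=f_m/(C_k|m|^k)$.

On a compact interval, any finite number of derivatives of a smooth curve in $E$ take values in $B_k$ for all large $k$. By the chain rule and (F2), the sequence $(h_k)$ is therefore bounded in $C^\infty(E)$. But $q(h_k)\ge k$, which contradicts the boundedness of $q$ on bounded sets. ∎

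## 7. Scope

As in [BET], $L(E,F)$ and $C^\infty(E,F)$ carry their bornological topologies. We identify the topology of $L(E,F)$ with that of uniform convergence on bounded sets when $F=\mathbb R$, and do not claim this for general $F$.

The model of Theorem C is not parametric, since polymorphic morphisms may depend on the index set $z$. Theorems B and C are separate extensions of Theorem A: we do not treat a fixed point whose bound variable occurs under a quantifier.
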